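# A short proof of the functional central limit theorem for subgraph counts of dynamic Erdős–Rényi random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazra, Kriukov and Mandjes showed that the subgraph counts of a dynamic Erdős–Rényi random graph, centered and scaled, converge jointly to an explicit Gaussian process. We give a short proof of their theorem. The covariance is read off from an orthogonal expansion, and a single cumulant inequality, in which time plays no role, yields both asymptotic normality and tightness. The proof also shows that one of the original hypotheses, the bound on double switches of an edge, can be dropped.

**MSC2020 subject classifications:** 05C80; 60F17.

## 1 Introduction

The Erdős–Rényi random graph is the basic model of a network with independent links. In its *dynamic* version, each pair of vertices carries an independent on–off process, so that every graph statistic becomes a stochastic process. This paper concerns the joint fluctuations of the *subgraph counts*, such as the numbers of edges and triangles, as the number of vertices grows.

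The static theory is classical. Ruciński [13] determined exactly when a subgraph count is asymptotically normal. Janson introduced a normality criterion based on cumulants and dependency graphs [7]; see also [9, Section 6.1]. He also developed orthogonal decompositions of graph statistics, and obtained functional limit theorems for the process in which edges are only added [8].

For edges that also disappear, functional limit theorems for clique complexes and related models were proved under Markov dynamics in [14] and under renewal dynamics in [12]. Hazra, Kriukov and Mandjes [4, Theorem 4.1] treat any finite family of subgraphs under general edge dynamics, in both the dense and the sparse regime. Their proof has three parts:

- The covariance is found by classifying pairs of copies according to their intersection.
- The limits of all higher moments are found by an enumeration over perfect matchings.
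- Tightness follows from a case analysis for the product of two adjacent squared increments. This step requires a bound on the probability that an edge switches twice in a short interval.

The same tightness criterion is used for a voter model in [1]. The work closest to ours in method is [5], which applies cumulants to both normality and tightness in a dynamic random connection model. Its auxiliary estimates again include the double-switch bound.

Our objective is to prove the full theorem of [4] from one identity and one inequality. The identity is the orthogonal expansion of [8], which gives the coefficients of the limit directly and in both regimes at once. The inequality, Lemma 5.3, bounds the cumulants of a sum over the copies of a graph. We apply it to three sums: the count at a fixed time, an increment of the count, and the number of copies whose status changes during an interval. The first gives normality, the second controls the process on a time grid, and the third controls it between grid points. Tightness thus needs no combinatorics of its own. Two increments are never considered jointly, which is why the double-switch hypothesis disappears.

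Several ingredients have precedents. The counting in Lemma 5.3, which attaches one copy at a time, is the argument of [13], also used in [4, Lemma 7.1]. Our bound on the probability that a copy changes status is a pathwise version of one in [4, Lemma 8.1]. Using moment bounds only down to a vanishing mesh goes back to Billingsley [2, Section 22] and Davydov [3], and is combined with cumulants in [6, 10]. Below the mesh one usually relies on monotonicity, or on a decomposition into monotone parts. We instead bound the oscillation of each summand, in the spirit of bracketing [11], and observe that the resulting sum is covered by the same lemma.

*Notation —* We write $\langle n\rangle=\{1,\dots,n\}$, and vectors are in bold. The space $\mathbb D([0,T],\mathbb R^m)$ of càdlàg functions carries the $J_1$ metric. All estimates are for sufficiently large $N$. The letter $C$ denotes a constant that may change from line to line. It may depend on the model, on the graphs being counted and on the order of a cumulant, but not on $N$, on time points, or on the weight $\delta$ below.

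*Outline —* Sections 2 and 3 describe the model and the graph notation, mostly as in [4], and Section 4 states the theorem. Section 5 deduces it from three lemmas, which are proved in Sections 6–8.

## 2 Model

Fix $T>0$. Each edge $e$ of the complete graph $K_N$ on $\langle N\rangle$ carries a càdlàg process $a_e\colon[0,T]\to\{0,1\}$. These processes are independent copies of a process $a_N(\cdot)$. The graph $G_N(t)$ has vertex set $\langle N\rangle$ and contains the edges with $a_e(t)=1$. Put
$$p_N(t)=\mathbb E\,a_N(t),\qquad \kappa_N(s,t)=\operatorname{Cov}\bigl(a_N(s),a_N(t)\bigr).$$

**Assumption 2.1.** There is a sequence $\varrho_N>0$, with $\varrho_N\to0$ or $\varrho_N\equiv1$, such that the finite limits
$$p_\star(t)=\lim_{N\to\infty}\frac{p_N(t)}{\varrho_N},\qquad \kappa_\star(s,t)=\lim_{N\to\infty}\frac{\kappa_N(s,t)}{\varrho_N}\tag{2.1}$$
exist for all $s,t\in[0,T]$. We adopt the standing convention of [4] that
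$$\lim_{N\to\infty}N^v\varrho_N^w\in\{0,1,\infty\}\qquad\text{for all }v,w\in\mathbb Z.\tag{2.2}$$

**Assumption 2.2.** There is a constant $\mathfrak C$ such that, for all $N$ and $0\le s\le t\le T$,
$$\mathbb P\{a_N(s)\ne a_N(t)\}\le\mathfrak C\varrho_N(t-s).\tag{2.3}$$

**Remark 2.3.** In [4] it is further assumed that the limits (2.1) are uniform, that $\kappa_\star\ge0$, and that
$$\mathbb P\{a_N(r)\ne a_N(s),\ a_N(s)\ne a_N(t)\}\le\mathfrak C\varrho_N(t-r)^2\qquad\text{for }r\le s\le t.$$
We use none of these three conditions. ◇

We need Assumption 2.2 in a pathwise form. Let $J_e(s,t)$ be the indicator that $a_e$ is not constant on $[s,t]$, and let $b_e=\max_{t\in[0,T]}a_e(t)$ be the indicator that $e$ is ever present. Then
$$\mathbb E\,J_e(s,t)\le\mathfrak C\varrho_N(t-s),\qquad \mathbb E\,b_e\le C\varrho_N.\tag{2.4}$$
To see this, cut $[s,t]$ into $2^n$ equal intervals. By (2.3) and a union bound, $a_e$ is non-constant on their endpoints with probability at most $\mathfrak C\varrho_N(t-s)$. These events increase with $n$, and by right-continuity their union is $\{J_e(s,t)=1\}$. The second bound follows from $b_e\le a_e(0)+J_e(0,T)$ and (2.1).

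## 3 Graph notations

- A graph $H$ has edge set $\mathtt E(H)$. Its numbers of vertices, edges and automorphisms are $\mathcal V(H)$, $\mathcal E(H)$ and $\mathcal A(H)$. Unions and intersections of graphs are taken on both vertices and edges.

- The set of *copies* of $H$, that is, subgraphs of $K_N$ isomorphic to $H$, is $\mathtt G_N(H)$. Its size is
$$|\mathtt G_N(H)|=\frac{N!}{(N-\mathcal V(H))!\,\mathcal A(H)}=(1+o(1))\frac{N^{\mathcal V(H)}}{\mathcal A(H)}.\tag{3.1}$$
For a copy $h$, the indicator that it is present at time $t$ is $\mathbb I_h(t)=\prod_{e\in\mathtt E(h)}a_e(t)$.

- A *pattern* is an isomorphism class of graphs with at least one edge. We write $\mathcal S(H,g)$ for the number of subgraphs of $H$ with pattern $g$, and $\mathtt{CS}(H)$ for the set of patterns with $\mathcal S(H,g)\ge1$.

- We put $\mathcal F_N(H)=N^{-\mathcal V(H)}\varrho_N^{-\mathcal E(H)}$. A pattern $g\in\mathtt{CS}(H)$ is *optimal* if $\lim_N\mathcal F_N(g')/\mathcal F_N(g)<\infty$ for all $g'\in\mathtt{CS}(H)$. The set of optimal patterns is $\mathtt{OCS}(H)$. An optimal pattern has no isolated vertex, since deleting one multiplies $\mathcal F_N$ by $N$.

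- If $H$ has an edge, then $\mathtt{OCS}(H)$ is non-empty by (2.2). Let $\mathcal F_N^{\rm opt}(H)$ be the value of $\mathcal F_N$ at a fixed optimal pattern. Again by (2.2),
$$\lim_{N\to\infty}\frac{\mathcal F_N(g)}{\mathcal F_N^{\rm opt}(H)}=\mathbb I\{g\in\mathtt{OCS}(H)\},\qquad g\in\mathtt{CS}(H).\tag{3.2}$$

The graphs that we count are subject to the following condition.

**Assumption 3.1.** The graph $H$ has an edge, and $\mathcal F_N(g)\to0$ for every $g\in\mathtt{CS}(H)$.

## 4 Main result

Fix graphs $H_1,\dots,H_m$. For $i\in\langle m\rangle$, suppressing the dependence on $N$, set
$$\varepsilon_i=\mathcal F_N^{\rm opt}(H_i),\qquad \sigma_i=\frac{\sqrt{\varepsilon_i}}{\mathcal F_N(H_i)}.$$
Under Assumption 3.1 we have $\varepsilon_i\to0$. The subgraph counts and their normalized versions are
$$X_{N,i}(t)=\sum_{h\in\mathtt G_N(H_i)}\mathbb I_h(t),\qquad X^\star_{N,i}(t)=\frac{X_{N,i}(t)-\mathbb E\,X_{N,i}(t)}{\sigma_i}.$$
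Let $X_g^\star(\cdot)$ be independent centered Gaussian processes, indexed by patterns $g$, with covariance functions $\kappa_\star(s,t)^{\mathcal E(g)}$. In view of Remark 2.3, the following statement contains [4, Theorem 4.1].

**Theorem 4.1.** *Suppose that Assumptions 2.1 and 2.2 hold and that $H_1,\dots,H_m$ satisfy Assumption 3.1. Then, as $N\to\infty$, the process $\boldsymbol X_N^\star=(X^\star_{N,1},\dots,X^\star_{N,m})^\top$ converges in distribution in $\mathbb D([0,T],\mathbb R^m)$ to a continuous version of the centered Gaussian process $\boldsymbol X$ given by*
$$X_i(t)=\sum_{g\in\mathtt{OCS}(H_i)}\frac{\sqrt{\mathcal A(g)}\,\mathcal S(H_i,g)}{\mathcal A(H_i)}\,p_\star(t)^{\mathcal E(H_i)-\mathcal E(g)}X_g^\star(t).\tag{4.1}$$

## 5 Proof of Theorem 4.1

The first of our three lemmas identifies the covariance.

**Lemma 5.1.** *For all $i,j\in\langle m\rangle$ and $s,t\in[0,T]$,*
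$$\lim_{N\to\infty}\operatorname{Cov}\bigl(X^\star_{N,i}(s),X^\star_{N,j}(t)\bigr)=\operatorname{Cov}\bigl(X_i(s),X_j(t)\bigr).$$

For the second, we recall the standard properties of joint cumulants [9, Section 6.1]. With $\pi$ running over the partitions of $\langle k\rangle$,
$$\operatorname{cum}(Y_1,\dots,Y_k)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\mathbb E\prod_{j\in B}Y_j,\tag{5.1}$$
$$\mathbb E\,Y_1\cdots Y_k=\sum_\pi\prod_{B\in\pi}\operatorname{cum}(Y_j:j\in B).\tag{5.2}$$
The cumulant is symmetric and multilinear, and it vanishes if its arguments split into two non-empty families that are independent of each other. For $k\ge2$ it is unchanged when constants are added to the arguments. For $k\ge3$ it vanishes on Gaussian vectors. We write $\operatorname{cum}_k(Y)$ when all $k$ arguments equal $Y$.

**Definition 5.2.** A *local sum of type $i$ and weight $\delta$* is a random variable
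$$S=\frac1{\sigma_i}\sum_{h\in\mathtt G_N(H_i)}W_h,$$
where each $W_h$ is a measurable function of the paths $(a_e)_{e\in\mathtt E(h)}$ such that
$$|W_h|\le\prod_{e\in\mathtt E(h)}b_e,\qquad \mathbb E|W_h|\le\delta\varrho_N^{\mathcal E(h)}.\tag{5.3}$$

We use three local sums of type $i$. Let $0\le s\le t\le T$.

- **(a)** The *value* $X_{N,i}(t)/\sigma_i$, with $W_h=\mathbb I_h(t)$, has weight $C$.
- **(b)** The *increment* $(X_{N,i}(t)-X_{N,i}(s))/\sigma_i$, with $W_h=\mathbb I_h(t)-\mathbb I_h(s)$, has weight $C(t-s)$.
- **(c)** The *oscillation sum* $R_i(s,t)$, defined by $W_h=\mathbb I\{\mathbb I_h\text{ is not constant on }[s,t]\}$, has weight $C(t-s)$.

In all three cases $|W_h|\le1$, and $W_h=0$ unless $h$ is present at some time. This gives the first bound in (5.3) and, by (2.4), the weight in (a). In (b) and (c) some edge of $h$ must also switch, so
$$|W_h|\le\sum_{e\in\mathtt E(h)}J_e(s,t)\prod_{e'\in\mathtt E(h)\setminus\{e\}}b_{e'}.$$
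The stated weight follows from (2.4) and independence.

**Lemma 5.3.** *Let $k\ge1$, and let $S_1,\dots,S_k$ be local sums of weight $\delta$ and types $i_1,\dots,i_k$. Then, with $\varepsilon=\max_j\varepsilon_{i_j}$,*
$$|\operatorname{cum}(S_1,\dots,S_k)|\le C\delta\,\varepsilon^{k/2-1}.$$

The third lemma follows by applying this bound to (b) and (c).

**Lemma 5.4.** *For each $i\in\langle m\rangle$ there are continuous processes $Z_{N,i}(\cdot)$ such that*
$$\mathbb E|Z_{N,i}(t)-Z_{N,i}(s)|^4\le C(t-s)^2\qquad\text{for all }s,t\in[0,T],\tag{5.4}$$
$$\mathbb E\sup_{t\in[0,T]}|X^\star_{N,i}(t)-Z_{N,i}(t)|^4\le C\varepsilon_i.\tag{5.5}$$

We now deduce the theorem. The variables $X^\star_{N,i}(t)$ are centered, and their covariances converge by Lemma 5.1. By Lemma 5.3 applied to (a), their joint cumulants of order $k\ge3$ tend to zero. By (5.2), all joint moments therefore converge to those of $\boldsymbol X$. Gaussian laws are determined by their moments, so the finite-dimensional distributions of $\boldsymbol X_N^\star$ converge to those of $\boldsymbol X$. By (5.5), so do those of $\boldsymbol Z_N=(Z_{N,1},\dots,Z_{N,m})^\top$.

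Kolmogorov's criterion [2, Theorem 12.3] says that continuous processes with tight initial values that satisfy (5.4) are tight in $C[0,T]$. Applying it to each coordinate, we find that $\boldsymbol Z_N$ converges in distribution, in the uniform metric, to a continuous version of $\boldsymbol X$. The $J_1$ distance is at most the uniform distance. Hence $\boldsymbol Z_N$ also converges in $\mathbb D([0,T],\mathbb R^m)$, and by (5.5) its distance to $\boldsymbol X_N^\star$ tends to zero in probability. So $\boldsymbol X_N^\star$ has the same limit [2, Theorem 4.1]. ∎

## 6 Proof of Lemma 5.1

For a pattern $g$ without isolated vertices, define
$$Y_{N,g}(t)=\Bigl(|\mathtt G_N(g)|\,\varrho_N^{\mathcal E(g)}\Bigr)^{-1/2}\sum_{f\in\mathtt G_N(g)}\ \prod_{e\in\mathtt E(f)}\bigl(a_e(t)-p_N(t)\bigr).$$
By independence, these products are centered, and products over different edge sets are uncorrelated at any two times. A graph without isolated vertices is determined by its edge set, so
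$$\operatorname{Cov}\bigl(Y_{N,g}(s),Y_{N,g'}(t)\bigr)=\mathbb I\{g=g'\}\Bigl(\frac{\kappa_N(s,t)}{\varrho_N}\Bigr)^{\mathcal E(g)}\longrightarrow\operatorname{Cov}\bigl(X_g^\star(s),X_{g'}^\star(t)\bigr).\tag{6.1}$$

Substitute $a_e=p_N+(a_e-p_N)$ in each $\mathbb I_h(t)$ and multiply out. The constant terms add up to $\mathbb E\,X_{N,i}(t)$. By symmetry and double counting, each copy of $g$ lies in exactly $\mathcal S(H_i,g)\,|\mathtt G_N(H_i)|/|\mathtt G_N(g)|$ copies of $H_i$. Consequently
$$X^\star_{N,i}(t)=\sum_g c_{N,i,g}(t)\,Y_{N,g}(t),$$
where $g$ runs over the patterns in $\mathtt{CS}(H_i)$ without isolated vertices and, using (3.1),
$$
\begin{aligned}
c_{N,i,g}(t)&=\frac{\mathcal S(H_i,g)\,|\mathtt G_N(H_i)|}{\sigma_i\,|\mathtt G_N(g)|^{1/2}}\;\varrho_N^{\mathcal E(g)/2}\,p_N(t)^{\mathcal E(H_i)-\mathcal E(g)}\\
&=(1+o(1))\,\frac{\sqrt{\mathcal A(g)}\,\mathcal S(H_i,g)}{\mathcal A(H_i)}\Bigl(\frac{p_N(t)}{\varrho_N}\Bigr)^{\mathcal E(H_i)-\mathcal E(g)}\sqrt{\frac{\mathcal F_N(g)}{\varepsilon_i}}.
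\end{aligned}
$$
By (2.1) and (3.2), this tends to the coefficient of $X_g^\star(t)$ in (4.1) if $g\in\mathtt{OCS}(H_i)$, and to zero otherwise. Every optimal pattern occurs in the sum, since it has no isolated vertex. Together with (6.1), this proves the lemma. ∎

## 7 Proof of Lemma 5.3

By symmetry we may assume that $\varepsilon_{i_1}=\varepsilon$. Write $W_{j,h}$ for the summands of $S_j$. By multilinearity,
$$\operatorname{cum}(S_1,\dots,S_k)=\frac1{\sigma_{i_1}\cdots\sigma_{i_k}}\sum_{h_1,\dots,h_k}\operatorname{cum}(W_{1,h_1},\dots,W_{k,h_k}),\tag{7.1}$$
where $h_j$ runs over $\mathtt G_N(H_{i_j})$. For $B\subseteq\langle k\rangle$ put $h_B=\bigcup_{j\in B}h_j$, and let $U_j=h_1\cup\dots\cup h_j$.

*Bounding one term.* If $1\in B$, then (5.3), independence and (2.4) give
$$\mathbb E\prod_{j\in B}|W_{j,h_j}|\le\mathbb E|W_{1,h_1}|\prod_{e\in\mathtt E(h_B)\setminus\mathtt E(h_1)}\mathbb E\,b_e\le C\delta\varrho_N^{\mathcal E(h_B)}.$$
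If $1\notin B$, the left-hand side is at most $\prod_{e\in\mathtt E(h_B)}\mathbb E\,b_e\le C\varrho_N^{\mathcal E(h_B)}$. Every partition $\pi$ of $\langle k\rangle$ satisfies $\sum_{B\in\pi}\mathcal E(h_B)\ge\mathcal E(U_k)$. Since $\varrho_N\le1$, formula (5.1) yields
$$|\operatorname{cum}(W_{1,h_1},\dots,W_{k,h_k})|\le C\delta\varrho_N^{\mathcal E(U_k)}=C\delta\varrho_N^{\mathcal E(h_1)}\prod_{j=2}^k\varrho_N^{\mathcal E(h_j)-\mathcal E(h_j\cap U_{j-1})}.\tag{7.2}$$

*Summing the terms.* A term of (7.1) vanishes if $h_1,\dots,h_k$ split into two non-empty families whose unions have no edge in common. In every other term the copies can be listed, starting with $h_1$, so that each later copy shares an edge with an earlier one. There are $(k-1)!$ possible orders. After relabeling $S_2,\dots,S_k$, it therefore suffices to sum (7.2) over the tuples with $\mathcal E(h_j\cap U_{j-1})\ge1$ for all $j\ge2$.

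Fix $h_1,\dots,h_{j-1}$, and write $U=U_{j-1}$ and $i=i_j$. The graph $U$ has bounded size, so $f=h_j\cap U$ takes at most $C$ values. Each such $f$ lies in at most $CN^{\mathcal V(H_i)-\mathcal V(f)}$ copies of $H_i$. If $f$ has an edge, its pattern belongs to $\mathtt{CS}(H_i)$. Hence, by (3.2),
$$\frac1{\sigma_i}\sum_{h_j:\ \mathcal E(h_j\cap U)\ge1}\varrho_N^{\mathcal E(h_j)-\mathcal E(h_j\cap U)}\le\frac C{\sigma_i}\max_{g\in\mathtt{CS}(H_i)}\frac{\mathcal F_N(g)}{\mathcal F_N(H_i)}\le C\sqrt{\varepsilon_i}\le C\sqrt\varepsilon.$$
Summing successively over $h_k,\dots,h_2$ thus contributes at most $C\varepsilon^{(k-1)/2}$. The remaining sum over $h_1$ contributes
$$\frac{|\mathtt G_N(H_{i_1})|\,\varrho_N^{\mathcal E(H_{i_1})}}{\sigma_{i_1}}\le\frac1{\sigma_{i_1}\mathcal F_N(H_{i_1})}=\varepsilon^{-1/2}.$$
With the factor $C\delta$ from (7.2), the total is at most $C\delta\varepsilon^{k/2-1}$. ∎

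## 8 Proof of Lemma 5.4

Fix $i$ and drop it from the notation. Let $n=\lfloor T/\varepsilon\rfloor$ and $\Delta=T/n$, so that $\varepsilon\le\Delta\le2\varepsilon$ for large $N$. Let $Z_N$ agree with $X_N^\star$ at the grid points $t_l=l\Delta$, $0\le l\le n$, and be linear on each cell $[t_{l-1},t_l]$.

*Proof of (5.4).* For grid points $s<t$, the variable $D=Z_N(t)-Z_N(s)$ is the centered version of the local sum (b). Since $\varepsilon\le t-s$, Lemma 5.3 gives
$$\mathbb E\,D^4=\operatorname{cum}_4(D)+3\operatorname{cum}_2(D)^2\le C\varepsilon(t-s)+C(t-s)^2\le C(t-s)^2.$$
If instead $s<t$ lie in one cell, linearity gives
$$\mathbb E|Z_N(t)-Z_N(s)|^4\le\Bigl(\frac{t-s}\Delta\Bigr)^4C\Delta^2\le C(t-s)^2.$$
Any interval splits into at most three intervals of these two kinds, so (5.4) follows from the triangle inequality in $L^4$.

*Proof of (5.5).* Let $R^{(l)}=R(t_{l-1},t_l)$ be the oscillation sum (c) of the $l$-th cell. It has weight $C\varepsilon$, so Lemma 5.3 gives $|\operatorname{cum}_k(R^{(l)})|\le C\varepsilon^{k/2}$ for $k=1,2,3,4$. By (5.2),
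$$\mathbb E\,(R^{(l)})^4\le C\varepsilon^2.$$
For $s,t$ in this cell, only the copies counted by $R^{(l)}$ contribute to $X_N(t)-X_N(s)$. Thus $|X_N(t)-X_N(s)|\le\sigma R^{(l)}$, and so
$$|X_N^\star(t)-X_N^\star(s)|\le R^{(l)}+\mathbb E\,R^{(l)}.$$
The same bound holds for $|X_N^\star(t)-Z_N(t)|$, because $Z_N(t)$ is a convex combination of $X_N^\star(t_{l-1})$ and $X_N^\star(t_l)$. Bounding the maximum over the cells by the sum, we obtain
$$\mathbb E\sup_{t\in[0,T]}|X_N^\star(t)-Z_N(t)|^4\le16\sum_{l=1}^n\mathbb E\,(R^{(l)})^4\le Cn\varepsilon^2\le C\varepsilon.$$
This proves the lemma. ∎
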